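\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[safe]{tipa}
\usepackage{mathptmx}
\usepackage[hidelinks]{hyperref}

\newcommand{\shape}{\mathord{\text{\normalfont\textesh}}}
\DeclareMathOperator{\sk}{\mathsf{sk}_0}
\DeclareMathOperator{\csk}{\mathsf{csk}_0}
\DeclareMathOperator{\re}{\mathsf{re}}
\DeclareMathOperator{\im}{\mathsf{im}}
\newcommand{\Cech}{\check{\mathsf{C}}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Prop}{\mathbf{Prop}}
\newcommand{\Type}{\mathbf{Type}}
\newcommand{\trunc}[1]{\lVert #1\rVert}
\newcommand{\defeq}{:\equiv}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{axiom}{Axiom}

\title{Good Covers without Higher Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

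\begin{document}
\maketitle

\begin{abstract}
Myers and Riley's type theory with commuting cohesions lets one type carry both a topology and a simplicial structure. Its main application is a nerve theorem: the shape of a type with a good cover is the realization of a discrete simplicial set built from the cover. Their proof compares two simplicial types degree by degree.

In this paper, we give a shorter proof which never computes a type of $n$-simplices. We nullify the real line and the $1$-simplex together, and apply one elementary gluing lemma twice. Four assumptions become unnecessary: that the $1$-simplex is totally ordered, that the simplices are projective, that they detect continuity, and that shape is computed pointwise.
\end{abstract}

\tableofcontents

\section{Introduction}

A cover of a space is a relation between points and indices, and a relation can be read in two directions. Each index $i$ determines the set $U_i$ of points which it covers, and each point $m$ determines the set $I_m$ of indices which cover it. The first reading presents the space as the union of the $U_i$. The second presents the \emph{nerve} of the cover as the union of the simplices spanned by the $I_m$. The nerve theorem says that these two unions have the same homotopy type when the cover is \emph{good}, meaning that the inhabited finite intersections of the $U_i$ are contractible.

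To state this in homotopy type theory, we need two ways of extracting a homotopy type, one topological and one simplicial. Shulman's \emph{Brouwer's Fixed-Point Theorem in Real-Cohesive Homotopy Type Theory} \cite{shulman} provides the first as the shape modality of an adjoint triple $\shape \dashv \flat \dashv \sharp$. In \emph{Commuting Cohesions} \cite{mr}, Myers and Riley add a second triple $\re \dashv \sk \dashv \csk$ of realization, $0$-skeleton and $0$-coskeleton. From a cover $(U_i)_{i : I}$ of $M$ they build the \v{C}ech nerve $\Cech(U)$ and a projection $\pi : \Cech(U) \to \csk I$, whose image is the nerve. Their main theorem \cite[Theorem 6.1.5]{mr} says that for a good cover, $\im\pi$ is a discrete set and
\[ \re \im \pi \simeq \shape M. \]

Their proof shows that $\Cech(U) \to \im\pi$ is a $\shape$-unit by inspecting each degree. This takes a degreewise criterion for equivalences (Theorem 3.1.6 of \cite{mr}), a sorting argument to find the vertices of $\Delta[n]$ (4.2.1, 4.2.2, 4.2.4), calculations of the simplices of fibers, images and \v{C}ech nerves (4.2.7, 4.2.8, 4.2.13, 6.1.2), the commutation of $\shape$ with $\csk$ (6.1.3), and a final comparison (6.1.4). It also takes an axiom saying that $\shape$ is computed in each degree separately. We know of no other proof in this type theory.

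In this paper, we replace all of these steps by asking less of $\pi$. Let $L$ be the nullification at both $\Rb$ and $\Delta[1]$. It is enough that $L$ inverts both maps in
\[ M \longleftarrow \Cech(U) \longrightarrow \im \pi. \]
The left map has $L$-contractible fibers. For the right map, we cover the nerve by the simplices $\csk I_m$ and check over their finite intersections. An inhabited intersection is again a simplex, and so is $L$-contractible. Its preimage is $L$-equivalent to a union of some of the $U_i$ with a point in common, which is $L$-contractible too. Both the reduction to intersections and this last claim are instances of one gluing lemma, which we prove by induction on joins. We use no lemma of \cite{mr}, and only some of its axioms.

One hypothesis needs comment. The statement in \cite{mr} mentions only simplicial crispness, but its proof exchanges $\re$ with $\shape$, which \cite[Lemma 5.1.2]{mr} allows for types that are crisp in both focuses. We prove the theorem under that same hypothesis. With simplicial crispness alone we still prove $\shape\re\im\pi \simeq \shape M$, and a model shows that the extra $\shape$ cannot then be removed.

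The ideas behind the argument are classical. The gluing lemma is a modal form of McCord's local criterion for weak equivalences \cite[Theorem 6]{mccord66}, which he applied to nerves in \cite{mccord67}. Reading a cover in both directions is due to Dowker \cite{dowker}, and the cover of the nerve by one simplex for each point appears in Bj\"orner's proof of Dowker's theorem \cite{bjorner}; see \cite{yoon} for recent proofs of both classical theorems. Our induction uses Rijke's join construction \cite{rijke}, and joins have been applied to \v{C}ech cohomology in type theory by Blechschmidt, Cherubini and W\"arn \cite{bcw}. Our contribution is to combine these ideas so that the synthetic theorem needs no degreewise reasoning.

\paragraph{Outline of the present paper.} In \S\ref{sec:cohesions} we list our assumptions and prove three small facts about the modalities, versions of which the original proof also needs. In \S\ref{sec:gluing} we prove the gluing lemma, and in \S\ref{sec:covers} the theorem. Appendix \ref{sec:model} describes the model mentioned above; the proof does not depend on it.

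\section{Two Orthogonal Cohesions}\label{sec:cohesions}

We work in the type theory of \cite[\S 2]{mr}, with a real focus $\flat \dashv \sharp$ and a simplicial focus $\sk \dashv \csk$. Each has its own notion of crispness. We write $(x : A) \times B(x)$ for pair types, $(x : A) \to B(x)$ for function types, and $\trunc{A}$ for propositional truncation.

\subsection{Axioms and Conventions}

A type $X$ is \emph{$G$-null} if the inclusion of constants $X \to (G \to X)$ is an equivalence. If $G$ has a point, every proposition is $G$-null. We call $\Rb$-null types \emph{discrete}, and we call a simplicially crisp type \emph{$0$-skeletal} if its counit $\sk X \to X$ is an equivalence. The following is all we keep of the axioms of simplicial real cohesion. It applies to both the continuous and the smooth reals.

\begin{axiom}\label{ax}
In the empty context we have sets $\Rb$ and $\Delta[1]$, with elements $0 : \Rb$ and $0, 1 : \Delta[1]$, such that:
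\begin{itemize}
\item (Connectivity) A real-crisp type is $\flat$-modal if and only if it is $\Rb$-null. A simplicially crisp type is $0$-skeletal if and only if it is $\Delta[1]$-null.
\item (Boundary) $0 \neq 1$, and $\csk((t = 0) \vee (t = 1))$ holds for every $t : \Delta[1]$.
\item (Orthogonality) $\Rb$ is $0$-skeletal and $\Delta[1]$ is $\flat$-modal.
\end{itemize}
\end{axiom}

\begin{defn}
The modalities $\shape$ and $\re$ are the nullifications at $\Rb$ and at $\Delta[1]$ respectively. The modality $L$ is the nullification at both.
\end{defn}

We use the basic properties of modalities from \cite{rss}. Modal types are closed under pair types, arbitrary products, identity types and retracts, and a section of a family of modal types over $LA$ may be defined on $A$. A map $f$ is an \emph{$L$-equivalence} if $Lf$ is an equivalence, or equivalently if precomposition with $f$ is an equivalence on maps into each $L$-modal type. It follows that $\shape$-equivalences and $\re$-equivalences are $L$-equivalences, and that
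\begin{equation}\label{eq:sum}
L\big((x : A) \times B(x)\big) \simeq L\big((x : A) \times LB(x)\big).
\end{equation}
We call $A$ \emph{$L$-contractible} if $LA$ is contractible.

We also use the following facts of spatial type theory \cite[\S\S 3--6]{shulman}. They concern a single focus, and hold for $\sk \dashv \csk$ just as for $\flat \dashv \sharp$.
\begin{enumerate}
\item[(S1)] The modality $\sharp$ is lex, so it preserves pullbacks, embeddings, propositions and sets. When constructing an element of a $\sharp$-modal type, we may take every variable to be crisp. A crisp $z : \sharp A$ gives $z_\sharp : A$ with $(z_\sharp)^\sharp = z$.
\item[(S2)] The operation $\flat$ is functorial on crisp maps, with a natural counit $\varepsilon$. The types $\flat A$ and $\Nb$ are $\flat$-modal. A variable of a crisp $\flat$-modal type may be taken to be crisp.
\item[(S3)] If $A$ and $B$ are crisp and $B$ is $\flat$-modal, then $\varepsilon$ induces an equivalence $\flat(B \to \flat A) \simeq \flat(B \to A)$ \cite[Corollary 6.15]{shulman}.
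\end{enumerate}

\subsection{Coskeleta and Shapes}

The next three lemmas are essentially known. The first adapts \cite[Theorem 10.2]{shulman}, as in \cite[Theorem 4.2.14]{mr}. The others are variants of \cite[Proposition 5.1.9]{mr} and \cite[Lemmas 5.1.1 and 5.1.4]{mr}. We prove them directly from Axiom \ref{ax}. In these proofs, ``crisp'' refers to the simplicial focus.

\begin{lem}\label{lem:csk}
If $A$ is simplicially crisp, then $\re\csk A \simeq \trunc{A}$. Hence also $L\csk A \simeq \trunc{A}$.
\end{lem}
\begin{proof}
Let $a, b : \csk A$. For $t : \Delta[1]$, define a map $(t = 0) \vee (t = 1) \to \csk A$ by sending the two exclusive cases to $a$ and $b$. It extends to $\csk((t = 0) \vee (t = 1))$, which is contractible by the boundary axiom. Evaluating the extension gives $h : \Delta[1] \to \csk A$ with $h(0) = a$ and $h(1) = b$. So $a$ and $b$ become equal in $\re\csk A$, and by $\re$-induction this type is a proposition. In particular, it is implied by $\trunc{A}$.

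Conversely, $\csk\trunc{A}$ is a crisp proposition, so it is $\Delta[1]$-null and therefore $0$-skeletal. Any element $p$ of it may thus be taken to be crisp, and gives $p_{\csk} : \trunc{A}$. The composite $\csk A \to \csk\trunc{A} \to \trunc{A}$ factors through $\re\csk A$.
\end{proof}

\begin{lem}\label{lem:discrete}
If $I$ is a simplicially crisp discrete set, then every subtype of $\csk I$ is a discrete set.
\end{lem}
\begin{proof}
Since $\csk I$ is a set, it suffices to prove $f(x) = f(0)$ for all $f : \Rb \to \csk I$ and $x : \Rb$. This goal is $\csk$-modal, so we may take $f$ to be crisp. Since $\Rb$ is $0$-skeletal, $r \mapsto f(r)_{\csk}$ defines a lift $\Rb \to I$ of $f$. The lift is constant because $I$ is discrete.
\end{proof}

\begin{lem}\label{lem:shapes}
If $A$ is simplicially crisp and $\Delta[1]$-null, then $\shape A$ is $\Delta[1]$-null. If $A$ is real-crisp and $\Rb$-null, then $\re A$ is $\Rb$-null.
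\end{lem}
\begin{proof}
For the first claim, let $\eta : A \to Y$ be the $\shape$-unit. The crisp type $\Rb \to \sk Y$ is $\Delta[1]$-null because $\sk Y$ is, so it is $0$-skeletal. Using this, then (S3), then the discreteness of $Y$, we get
\[ (\Rb \to \sk Y) \simeq \sk(\Rb \to \sk Y) \simeq \sk(\Rb \to Y) \simeq \sk Y. \]
The composite sends the constant function at $y^{\sk}$ to $y^{\sk}$, so $\sk Y$ is discrete. The map $A \simeq \sk A \to \sk Y$ therefore extends along $\eta$ to $s : Y \to \sk Y$. Naturality of the counit gives $\varepsilon s \eta = \eta$, and so $\varepsilon s$ is the identity. Thus $Y$ is a retract of the $\Delta[1]$-null type $\sk Y$.

We used only connectivity and orthogonality, which are symmetric in the two focuses. Exchanging the focuses proves the second claim.
\end{proof}

\section{Gluing Modal Equivalences}\label{sec:gluing}

This section takes place in ordinary homotopy type theory, and $L$ could be any modality. By a \emph{list} we always mean a finite, nonempty list.

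\begin{defn}
A \emph{cover} of a type $B$, indexed by any type $J$, is a family of subtypes $W : J \to (B \to \Prop)$ such that each $b : B$ merely lies in some $W_j$. For any family of subtypes and any list $\sigma = (j_0, \dots, j_n)$ of indices, we write $W_\sigma \defeq W_{j_0} \cap \dots \cap W_{j_n}$.
\end{defn}

Recall that the join $E * F$ is the pushout of $E \leftarrow E \times F \to F$. Put $E^{*0} \defeq \emptyset$ and $E^{*(k+1)} \defeq E * E^{*k}$. If $E$ is merely inhabited, then the sequential colimit of the $E^{*k}$ is contractible, since a point of $E$ makes each inclusion $E^{*k} \to E^{*(k+1)}$ factor through the unit type \cite[\S 3]{rijke}.

\begin{lem}[Gluing]\label{lem:gluing}
Let $f : A \to B$ be a map and $W$ a cover of $B$. If $f^{-1}W_\sigma \to W_\sigma$ is an $L$-equivalence for every list $\sigma$, then $f$ is an $L$-equivalence.
\end{lem}
\begin{proof}
Fix an $L$-modal type $X$. Call a family $T : B \to \Type$ \emph{admissible} if the restriction map
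\[ f^*_T : \big((b : B) \to T(b) \to X\big) \longrightarrow \big((a : A) \to T(fa) \to X\big) \]
is an equivalence. We must show that the family of unit types is admissible. The empty family is admissible. Admissible families are closed under pointwise pushouts and sequential colimits, because $f^*_T$ is natural in $T$ and both sides turn these colimits into limits.

Let $E(b) \defeq (j : J) \times (b \in W_j)$. Since $E(b)^{n+1} \simeq (\sigma : J^{n+1}) \times (b \in W_\sigma)$, the map $f^*_{E^{n+1}}$ is the product over $\sigma$ of the maps $(W_\sigma \to X) \to (f^{-1}W_\sigma \to X)$. So $E^{n+1}$ is admissible for every $n \geq 0$, by hypothesis.

By induction on $k$, the family $E^n \times E^{*k}$ is admissible for every $n \geq 0$. Indeed, it is empty when $k = 0$, and $E^n \times E^{*(k+1)}$ is the pushout of
\[ E^{n+1} \longleftarrow E^{n+1} \times E^{*k} \longrightarrow E^n \times E^{*k}. \]
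Taking $n = 0$, we see that the colimit of the $E^{*k}$ is admissible. Since $W$ is a cover, each $E(b)$ is merely inhabited, so this colimit is the family of unit types.
\end{proof}

\section{The Nerve of a Good Cover}\label{sec:covers}

We now fix a $0$-skeletal type $M$, a discrete $0$-skeletal set $I$, and a simplicially crisp cover $U : I \to (M \to \Prop)$. The type $M$ need not be a set, and we assume no finiteness or decidability of $I$. For $m : M$, let
\[ I_m \defeq (i : I) \times (m \in U_i). \]
This subset of $I$ is the fiber over $m$ of the covering map $(i : I) \times U_i \to M$. The definitions of \cite[\S 4.2.1, \S 6.1]{mr} may therefore be written as follows.

\begin{defn}
The cover $U$ is \emph{good} if $\shape U_\sigma$ is a proposition for every list $\sigma$ in $I$. Its \emph{\v{C}ech nerve} is
\[ \Cech(U) \defeq (m : M) \times \csk I_m, \]
and $\pi : \Cech(U) \to \csk I$ is given by applying $\csk$ to the inclusions $I_m \hookrightarrow I$.
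\end{defn}

Since $\csk$ preserves embeddings, each $V_m \defeq \csk I_m$ is a subtype of $\csk I$. Their union is $\im\pi$, so $V$ is a cover of $\im\pi$ indexed by $M$. We begin with its intersections. For a list $\tau$ of points of $M$, the set $I_\tau$ consists of those $i$ for which $U_i$ contains every entry of $\tau$.

\begin{lem}\label{lem:intersections}
For every list $\tau$ in $M$, we have $LV_\tau \simeq \trunc{I_\tau}$.
\end{lem}
\begin{proof}
The type $(n : \Nb) \times M^{n+1}$ of lists is $\Delta[1]$-null because $\Nb$ and $M$ are. It is therefore $0$-skeletal, and we may take $\tau$, and with it $I_\tau$, to be simplicially crisp. Since $\csk$ preserves pullbacks, $V_\tau \simeq \csk I_\tau$. Now apply Lemma \ref{lem:csk}.
\end{proof}

\begin{lem}\label{lem:span}
If $U$ is good, then both maps in $M \leftarrow \Cech(U) \to \im\pi$ are $L$-equivalences.
\end{lem}
\begin{proof}
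Since $U$ is a cover, each $LV_m \simeq \trunc{I_m}$ is contractible. The left map is then an $L$-equivalence by \eqref{eq:sum}.

For the right map, we apply Lemma \ref{lem:gluing} to the cover $V$. Fix a list $\tau = (m_0, \dots, m_n)$, and write $\tau m$ for its extension by a point $m$. Then $\pi^{-1}V_\tau \simeq (m : M) \times V_{\tau m}$, so \eqref{eq:sum} and Lemma \ref{lem:intersections} give
\[ L(\pi^{-1}V_\tau) \simeq LS, \qquad\text{where}\qquad S \defeq (m : M) \times \trunc{I_{\tau m}} = \bigcup_{i : I_\tau} U_i. \]
The codomain of $L(\pi^{-1}V_\tau) \to LV_\tau$ is the proposition $\trunc{I_\tau}$. To show that this map is an equivalence, it therefore suffices to assume $\trunc{I_\tau}$ and prove that $LS$ is contractible.

The $U_i$ with $i : I_\tau$ cover $S$, and all of them contain $m_0$. By our assumption, $m_0 \in S$. For each list $\sigma$ in $I_\tau$, the map $m_0 : \ast \to S$ restricts over $U_\sigma$ to a map $\ast \to U_\sigma$. This restriction is a $\shape$-equivalence, since $\shape U_\sigma$ is an inhabited proposition, and so it is an $L$-equivalence. By Lemma \ref{lem:gluing} again, $\ast \to S$ is an $L$-equivalence.
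\end{proof}

It remains to compute $L$ at the two ends.

\begin{thm}[{\cite[Theorem 6.1.5]{mr}}]\label{thm:main}
Assume Axiom \ref{ax}, and suppose that the simplicially crisp cover $U$ of the $0$-skeletal type $M$ is good. Then $\im\pi$ is a discrete set and $\shape\re\im\pi \simeq \shape M$. When $M$, $I$ and $U$ are crisp for the real focus as well, $\re\im\pi$ is already discrete, and so
\[ \re\im\pi \simeq \shape M. \]
\end{thm}
\begin{proof}
The type $\im\pi$ is a discrete set by Lemma \ref{lem:discrete}. Both $M$ and $\re\im\pi$ are simplicially crisp and $\Delta[1]$-null, so their shapes are $L$-modal by Lemma \ref{lem:shapes}. The maps $M \to \shape M$ and $\im\pi \to \re\im\pi \to \shape\re\im\pi$ are $L$-equivalences. Together with Lemma \ref{lem:span}, this gives
\[ \shape\re\im\pi \simeq L\im\pi \simeq L\Cech(U) \simeq LM \simeq \shape M. \]
If the data are real-crisp, then so is $\im\pi$, and $\re\im\pi$ is discrete by the second half of Lemma \ref{lem:shapes}.
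\end{proof}

\begin{rmk}
The equivalence is induced by the span $M \leftarrow \Cech(U) \to \im\pi$, as it is in \cite{mr}. We have bypassed their intermediate statement that the right map is inverted by $\shape$ alone, and we do not claim that it follows from Axiom \ref{ax}.
\end{rmk}

\appendix
\section{The Role of Real Crispness}\label{sec:model}

We show that the last conclusion of Theorem \ref{thm:main} can fail without real crispness, even under all the axioms of continuous simplicial real cohesion in \cite{mr}. The hypothesis must therefore be read into their statement. The argument is external, and takes for granted the intended interpretation of the type theory in local $\infty$-toposes \cite[\S 2]{mr}.

\paragraph{The model.} Let $\mathcal{H}$ be the $\infty$-topos of sheaves on Euclidean spaces and continuous maps, the standard model of real cohesion, and let $\Gamma$ be its global sections functor. Let $\mathcal{E}$ be the $\infty$-category of pairs $(X, F)$, where $X \in \mathcal{H}$ and $F$ is a family of pointed homotopy types indexed by $\Gamma X$. This is the pullback along $\Gamma$ of the functor sending a retraction diagram of homotopy types to its retract. Both functors are lex and cocontinuous, so $\mathcal{E}$ is an $\infty$-topos \cite[\S 6.3.2]{htt}.

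The fully faithful functor $X \mapsto (X, \ast)$ is both left and right adjoint to $(X, F) \mapsto X$. Thus $\mathcal{E}$ is local over $\mathcal{H}$, and hence over homotopy types. Inverse images of local geometric morphisms preserve the Dedekind reals \cite[\S C3.6]{elephant}, so the reals of $\mathcal{E}$ are $(\Rb, \ast)$. The universal property of exponentials gives
\begin{equation}\label{eq:exp}
(X, F)^{(\Rb, \ast)} \simeq \Big(X^{\Rb},\; f \mapsto \prod_{r \in \Gamma\Rb} F(f(r))\Big).
\end{equation}
A pointed homotopy type $K$ is contractible if $K \to K^{\Gamma\Rb}$ is an equivalence, because the diagonal $K \to K^2$ is a retract of that map. So $(X, F)$ is $\Rb$-null exactly when $X$ is $\Rb$-null and $F$ is trivial, which says that $(X, F)$ is a constant sheaf. Therefore $\Rb$ detects connectivity in $\mathcal{E}$. Shulman's Axiom T is inherited from $\mathcal{H}$, since $X \mapsto (X, \ast)$ is lex and commutes with $\sharp$.

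Our model is $\mathcal{E}^{\Delta^{\mathrm{op}}}$. The simplicial axioms hold there as they do for simplicial objects in any $\infty$-topos. The object $\Delta[1]$ is degreewise discrete, and the reals are simplicially constant, so nullification at them is computed degreewise.

\paragraph{The cover.} Let $D \defeq (\ast, S^0)$, regarded as a constant simplicial object, with base point $d_0$. Take a variable $d : D$ which is crisp for the simplicial focus only. Let $M$ be the set quotient of $\{0, 1\}$ in which the two elements are equal just when $d = d_0$. It is simplicially constant, hence $0$-skeletal. Cover it by the singletons $U_0$ and $U_1$. Every finite intersection is a proposition, so the cover is good.

If $V_m$ meets $V_{m'}$, then $m$ and $m'$ lie in a common singleton by Lemma \ref{lem:intersections}, so $m = m'$. Thus $\pi$ is an embedding, and Lemma \ref{lem:csk} gives
\[ \re\im\pi \simeq \re\Cech(U) \simeq M. \]
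As a family over $D$, the type $M$ is the fold map $(\ast, S^0 \vee S^0) \to (\ast, S^0)$. By \eqref{eq:exp}, over the non-base point of $S^0$ the inclusion of constants $M \to (\Rb \to M)$ is the diagonal $2 \to 2^{\Gamma\Rb}$, which is not an equivalence. So $\re\im\pi$ is not discrete, and cannot be equivalent to $\shape M$.

\end{document}
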